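\documentclass[fleqn,reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}

\begin{document}

\title[]{Touchdown, entropy and global strong solutions for the Ellis thin-film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lienstromberg and M\"uller constructed local strong solutions to the thin-film equation for a shear-thinning Ellis fluid from positive initial values with more than three derivatives. They showed that a solution with finite lifetime touches down or blows up. For every flow behaviour exponent $\alpha>1$ we prove that a positive initial value in $H^1$ generates a strong solution, that it is unique in the energy class, and that only touchdown can end its existence. For $\alpha$ close to one, independently of the data, we prove that the Newtonian entropies $\int u^{-k}$, $0<k<3/2$, stay bounded. Consequently, touchdown forces the slope to blow up. The proof corrects the entropy by a nonlocal functional which selects the local length scale of the film. Finally, solutions with arbitrarily large relative oscillation are global if, depending on this oscillation, $\alpha$ is close to one or the film is thin.
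\end{abstract}

\maketitle

\section{Introduction}

This paper is about the lifetime of positive solutions to the problem
\begin{equation}\label{eq:ellis}
\begin{cases}
u_t+a\bigl(u^3\bigl[1+|buu_{xxx}|^{\alpha-1}\bigr]u_{xxx}\bigr)_x=0, & t>0,\ x\in\Omega:=(-l,l),\\
u_x=u_{xxx}=0, & t>0,\ x\in\partial\Omega,\\
u(0,\cdot)=u_0, & x\in\Omega,
\end{cases}
\end{equation}
with constants $a,b>0$ and $\alpha>1$. It governs the height $u$ of a capillary film of an Ellis fluid which does not slip on its substrate; see \cite[Sec.~2]{LM} for a derivation. The limiting case $\alpha=1$ is, up to a change of the time scale, the case $n=3$ of the Newtonian equation
\begin{equation}\label{eq:newton}
u_t+(u^nu_{xxx})_x=0.
\end{equation}

The theory of \eqref{eq:newton} rests on the energy $\int u_x^2$ and on the entropies $\int u^{-k}$. \textsc{Bernis} and \textsc{Friedman} \cite{BF} used the exponent $k=n-2$ to show that positive solutions stay positive if $n\ge4$. The exponents up to $k=n-3/2$ found in \cite{BBDK,BBD,BP} extend this to $n\ge7/2$. Very recently \textsc{Hilder} and \textsc{Jansen} \cite{HJ} reached $n\ge87/38$, and thus $n=3$, by a computer-assisted construction of dissipated functionals of higher order.

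Less is known for non-Newtonian fluids. Global non-negative weak solutions for power-law fluids were constructed by \textsc{Ansini} and \textsc{Giacomelli} \cite{AG}; see \cite{GJL} for a gradient-flow approach and \cite{GLN} for strong solutions with a contact line. \textsc{Lienstromberg} and \textsc{M\"uller} \cite{LM} proved local existence and uniqueness of strong solutions to \eqref{eq:ellis} for positive initial values in Sobolev or H\"older spaces which embed into $C^3(\bar\Omega)$. If the maximal time of existence $\bar T$ is finite, then their solution touches down \emph{or} blows up in such a space. \textsc{Jansen, Lienstromberg} and \textsc{Nik} \cite{JLN} obtained local positive weak solutions for positive $u_0\in H^1(\Omega)$, and global ones for $u_0$ close to a constant. A basic obstacle, pointed out in \cite{LN}, is that the Newtonian entropy estimates have been unavailable for $\alpha\ne1$.

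\medskip

We improve these results in three ways.

First, for every $\alpha>1$ and every positive $u_0\in H^1(\Omega)$ there is exactly one maximal positive weak solution. It is a strong solution for $t>0$, and $\bar T<\infty$ implies touchdown (Theorem~\ref{th:max}).

Second, and this is the main result, for each $k\in(0,3/2)$ there is $\alpha_0(k)>1$ such that
\[
\int_\Omega u(t)^{-k}\,dx\le2\int_\Omega u_0^{-k}\,dx,\qquad 0\le t<\bar T,
\]
whenever $1<\alpha\le\alpha_0(k)$ (Theorem~\ref{th:entropy}). The threshold does not depend on $u_0$, $a$, $b$ or $l$. For $\alpha$ near one, a solution with finite lifetime must therefore touch down \emph{and} blow up. The blow-up occurs already in $C^\gamma(\bar\Omega)$ for $\gamma>1/k$ (Corollary~\ref{cor:slope}). In particular, a film with bounded slope cannot rupture.

Third, no closeness to a constant is needed for global existence if, depending on the relative oscillation of $u_0$, the exponent $\alpha$ is near one or the film is thin (Theorem~\ref{th:global}). This result is deduced from \cite{HJ}; the first two are independent of that paper.

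\medskip

The entropy estimate does not follow from continuous dependence on $\alpha$, because $|buu_{xxx}|^{\alpha-1}$ is unbounded for every $\alpha>1$. What we use is that this factor varies slowly with the logarithm of the stress. The resulting error in the entropy production contains third derivatives, whereas the Newtonian dissipation controls only two. A localised energy can absorb the error, but only if it is localised at the length scale of the film, which varies in space and time. We let a variational problem choose this scale. Its minimum value is the correction to the entropy. Since it is a minimum, the time derivative of the scale never has to be estimated, and the Euler--Lagrange inequality supplies the Hardy inequality that closes the argument. Adapting scales to the solution is in the spirit of intrinsic scaling \cite{DiB}.

One expects that $\bar T=\infty$ for all $\alpha>1$ and all positive data. We do not prove this, not even for $\alpha$ near one. In that range the missing piece is an a-priori H\"older bound with an exponent above $2/3$, while the energy gives $1/2$. For large $\alpha$ the entropy estimate remains open as well.

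\medskip

Section~\ref{sec:prelim} fixes the notion of solution and recalls the result of \cite{LM}. Uniqueness is treated in Section~\ref{sec:unique}, existence and the maximal time in Section~\ref{sec:max}. Section~\ref{sec:entropy} contains the entropy estimate and Section~\ref{sec:global} the result on global existence.

\section{Positive solutions and their basic properties}\label{sec:prelim}

Put $\eps=\alpha-1$ and $p=\alpha+1$. We embed \eqref{eq:ellis} into the family
\begin{equation}\label{eq:family}
u_t+j_x=0,\qquad j=u^2\phi(\tau),\qquad \tau=uu_{xxx},\qquad \phi(s)=\mu(s)s,
\end{equation}
where $\mu(s)=a\bigl(1+(\nu^2+b^2s^2)^{\eps/2}\bigr)$ and $0\le\nu\le1$. The Ellis law is the case $\nu=0$. We also allow $\eps=0$, in which case $\mu\equiv2a$. Since $0\le s\mu'(s)\le\eps\mu(s)$,
\begin{equation}\label{eq:mu}
\mu(s)\le\mu(\lambda s)\le\lambda^\eps\mu(s)\quad(\lambda\ge1),\qquad \mu\le\phi'\le(1+\eps)\mu .
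\end{equation}

Even reflection at $x=\pm l$ turns the boundary value problem into a problem on $\T=\R/4l\mathbb Z$. All solutions below have this symmetry, and integrals in $x$ without a domain are over $\T$.

\begin{definition}
A \emph{positive solution} on $[0,T]$ is a function $u\in C([0,T];H^1(\T))\cap L_p((0,T);W^3_p(\T))$ with $\min u>0$ which solves \eqref{eq:family} in the sense of distributions. It is \emph{strong} if it also belongs to $C((0,T];C^4(\T))\cap C^1((0,T];C(\T))$.
\end{definition}

We write $E(u)=\frac12\int u_x^2\,dx$ and $D(u)=\int u\,\tau\phi(\tau)\,dx$. Suppose that $w$ has the regularity of a positive solution and $w_t+h_x=0$ with $h\in L_{p'}((0,T)\times\T)$. Mollification in $x$ then shows that
\begin{equation}\label{eq:chain}
\frac{d}{dt}E(w)=-\int h\,w_{xxx}\,dx .
\end{equation}
The next lemma follows \cite{BF}.

\begin{lemma}\label{lem:basic}
A positive solution conserves its mean $\bar u$ and satisfies $\frac{d}{dt}E(u)=-D(u)$. Moreover,
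\begin{equation}\label{eq:holder}
u\le C,\qquad |u(t,x)-u(s,y)|\le C\bigl(|x-y|^{1/2}+|t-s|^{1/(5p)}\bigr),
\end{equation}
where $C$ depends only on $l$ and on upper bounds for $\|u_0\|_{H^1}$ and $\mu(1)$.
\end{lemma}

\begin{proof}
Conservation of the mean is clear, and the energy identity is \eqref{eq:chain}. They give the upper bound and the H\"older bound in $x$. For $\lambda\ge1$ we have $|\phi(\tau)|\le\mu(1)\lambda^{p-1}+\tau\phi(\tau)/\lambda$. With $\lambda=(t-s)^{-1/p}$ this yields $\int_s^t\int|j|\le C(t-s)^{1/p}$ for $0<t-s\le1$. Testing the equation with a mollifier of width $\rho\le1$ we find
\[
|u(t,x)-u(s,x)|\le C\rho^{1/2}+C\rho^{-2}(t-s)^{1/p}.
\]
Now choose $\rho=(t-s)^{2/(5p)}$.
\end{proof}

We use the following case of \cite[Thm.~5.4, Thm.~6.2 and Sec.~7]{LM}. Here $h^{13/4}$ is the little H\"older space, which contains $H^4$.

\begin{proposition}\label{pr:LM}
Each positive $u_0\in h^{13/4}(\T)$ generates a maximal positive strong solution, which belongs to $C([0,\bar T);h^{13/4}(\T))$. If $\bar T<\infty$, then $1/\min u(t)+\|u(t)\|_{h^{13/4}}\to\infty$ as $t\nearrow\bar T$.
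\end{proposition}

In \cite{LM} this is stated for $\nu=0$ and $\eps>0$. In the remaining cases $\mu$ is smooth and the statement is classical, cf.~\cite[Thm.~12.1]{A}. The solution is then smooth for $t>0$.

\section{Uniqueness and stability of positive solutions}\label{sec:unique}

The energy method of \cite{BF} and \cite[Sec.~6]{LM} works in the energy class if one keeps the weight $\mu$ in Young's inequality.

\begin{lemma}\label{lem:stab}
Let $u$ and $v$ be positive solutions on $[0,T]$ for laws $\phi$ and $\tilde\phi$ which differ at most in the value of $\nu$. Suppose that $u,v\ge m>0$ and that their initial values have $H^1$-norm at most $M$. Then $w=u-v$ satisfies
\[
\sup_{[0,T]}\|w\|_{H^1}^2+\int_0^T\!\!\int\mu(w_{xxx})w_{xxx}^2\le C\Bigl(\|w(0)\|_{H^1}^2+\int_0^T\!\!\int\bigl|(\phi-\tilde\phi)(vv_{xxx})\bigr|^2\Bigr)
\]
with $C=C(a,b,\alpha,l,m,M)$.
\end{lemma}

\begin{proof}
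Let $\mu_*=\mu(|u_{xxx}|+|v_{xxx}|)$. By \eqref{eq:mu} and the two-sided bounds on $u$ and $v$,
\begin{gather*}
u^2\bigl(\phi(uu_{xxx})-\phi(uv_{xxx})\bigr)w_{xxx}\ge c\mu_*w_{xxx}^2,\\
|u^2\phi(uv_{xxx})-v^2\phi(vv_{xxx})|\le C|w|\,\mu(v_{xxx})|v_{xxx}|.
\end{gather*}
Note that $\mu_*$ dominates $a$, $\mu(v_{xxx})$ and $\mu(w_{xxx})$. Hence \eqref{eq:chain} and Young's inequality give
\[
\frac{d}{dt}E(w)+c\int\mu(w_{xxx})w_{xxx}^2\le C\|w\|_{\infty}^2\int\mu(v_{xxx})v_{xxx}^2+C\int\bigl|(\phi-\tilde\phi)(vv_{xxx})\bigr|^2 .
\]
The mean of $w$ is constant and $\|w\|_\infty\le C\|w\|_{H^1}$. Moreover, $\int_0^T\int\mu(v_{xxx})v_{xxx}^2\le CE(v(0))$ by the energy identity. Gronwall's lemma completes the proof.
\end{proof}

\section{Strong solutions of finite energy and their maximal time of existence}\label{sec:max}

\begin{theorem}\label{th:max}
Let $\alpha>1$ and let $u_0\in H^1(\Omega)$ satisfy $\min u_0>0$. There are $\bar T\in(0,\infty]$ and a function $u$ on $[0,\bar T)\times\bar\Omega$ with $u(0)=u_0$ such that the following holds.
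\begin{itemize}
\item[(i)] $u$ is a positive strong solution of \eqref{eq:ellis} on $[0,T]$ for every $T<\bar T$.
\item[(ii)] Every positive solution with initial value $u_0$ is a restriction of $u$.
\item[(iii)] If $\bar T<\infty$, then $u$ extends continuously to $t=\bar T$ and $\min u(\bar T)=0$.
\item[(iv)] If $\bar T=\infty$, then $u(t)\to\bar u$ in $H^1(\Omega)$ at an exponential rate.
\end{itemize}
Assertions (i)--(iii) hold for every equation of the family \eqref{eq:family}.
\end{theorem}

\begin{proof}
\emph{Step 1: a second-order estimate.} Let $u\ge m>0$ be a strong solution on $[t_0,t_1]$ with $t_0>0$. We have
\[
j_x=u^3\phi'(\tau)u_{xxxx}+uu_x\bigl(2\phi(\tau)+\tau\phi'(\tau)\bigr).
\]
Testing the equation with $u_{xxxx}$ and using \eqref{eq:mu}, we obtain
\[
\frac{d}{dt}\int u_{xx}^2+\int u^3\mu(\tau)u_{xxxx}^2\le C\int u^{-1}u_x^2\mu(\tau)\tau^2\le Cm^{-2}D(u)\int u_{xx}^2 .
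\]
The time integral of $D(u)$ is bounded by the initial energy. Therefore
\begin{equation}\label{eq:H4}
am^3\int_{t_0}^{t_1}\!\!\int u_{xxxx}^2\le e^{CE(u(t_0))/m^2}\int u_{xx}(t_0)^2 .
\end{equation}

\emph{Step 2: regular initial values.} Let $u$ be the solution from Proposition~\ref{pr:LM} and suppose that $\bar T<\infty$. By \eqref{eq:holder} it extends continuously to $\bar T$. If $\min u(\bar T)$ were positive, then \eqref{eq:H4} would bound $\|u(t_n)\|_{H^4}$ along a sequence $t_n\nearrow\bar T$. This contradicts Proposition~\ref{pr:LM}, so (iii) holds for $u$.

\emph{Step 3: initial values in $H^1$.} Let $u_n$ be the strong solutions emanating from mollifications of $u_0$. By \eqref{eq:holder} and Step 2 they exist on a common interval $[0,T_0]$, on which $u_n\ge\frac12\min u_0$. By Lemma~\ref{lem:stab} they converge in $C([0,T_0];H^1)\cap L_p((0,T_0);W^3_p)$, and the limit $u$ is a positive solution.

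Given $t_0\in(0,T_0)$, there are $t_n\in(0,t_0)$ such that $u_n(t_n)$ is bounded in $H^2$. By \eqref{eq:H4} the sequence $(u_n)$ is bounded in $L_2((t_0,T_0);H^4)$. Hence $u(t)\in H^4(\T)$ for almost every $t$. For each such $t$, Lemma~\ref{lem:stab} and Step 2 show that the maximal strong solution emanating from $u(t)$ extends $u|_{[t,T_0]}$. This proves (i) and (iii). Assertion (ii) follows from Lemma~\ref{lem:stab} and (iii).

\emph{Step 4: convergence.} We have $\min u(t)\ge\bar u-(2lE(u(t)))^{1/2}$. Consequently,
\begin{equation}\label{eq:small}
2lE(u(t_0))<\bar u^2\ \text{ for some }t_0<\bar T\quad\Longrightarrow\quad\bar T=\infty\ \text{ and }\ \inf u>0 .
\end{equation}
Once $\inf u>0$, Poincar\'e's inequality gives $D(u)\ge cE(u)$, and the decay is exponential. For (iv) it thus suffices to show that $E(u(t))\to0$.

This follows from an inequality of Bernis type, cf.~\cite{AG}, whose proof we include. Put
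\[
d\pi=u^{1-p}|u_x|^{3p-4}dx,\qquad I=\int u_x^4\,d\pi,\qquad \lambda=\frac{p-2}{3p-1}\in\Bigl(0,\frac13\Bigr).
\]
Integration by parts gives $\int uu_{xx}u_x^2\,d\pi=\lambda I$, and hence $\int(uu_{xx})^2d\pi\ge\lambda^2I$. Since $\tau=(uu_{xx}-\frac12u_x^2)_x$,
\[
-\int\tau\,u^{2-p}|u_x|^{3p-4}u_x\,dx=\int\bigl(uu_{xx}-\tfrac12u_x^2\bigr)\bigl((3p-3)uu_{xx}-(p-2)u_x^2\bigr)d\pi\ge\lambda(1-2\lambda)I .
\]
H\"older's inequality now yields $I\le C\int u|\tau|^p\le CD(u)$. As $u$ is bounded above, $D(u)\ge cE(u)^{3p/2}$. Therefore $E(u(t))\to0$.
\end{proof}

\section{An entropy estimate for flow behaviour exponents close to one}\label{sec:entropy}

\begin{theorem}\label{th:entropy}
For every $k\in(0,3/2)$ there are $\alpha_0>1$ and $c>0$, depending only on $k$, with the following property. If $1<\alpha\le\alpha_0$, then each solution from Theorem~\ref{th:max} satisfies, for $0\le t<\bar T$,
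\begin{equation}\label{eq:entropy}
\frac12\int_\Omega u(t)^{-k}+ca\int_0^t\!\!\int_\Omega\bigl(u^{1-k}u_{xx}^2+u^{-1-k}u_x^4\bigr)\le\int_\Omega u_0^{-k}.
\end{equation}
\end{theorem}

It suffices to prove \eqref{eq:entropy} for $\nu>0$, with constants independent of $\nu$. Indeed, let $0<t_1<t_2<\bar T$ and let $u^\nu$ solve \eqref{eq:family} with $u^\nu(t_1)=u(t_1)$. The function $u_{xxx}$ is bounded on $[t_1,t_2]$. We apply Lemma~\ref{lem:stab} with $v=u$ for as long as $u^\nu\ge\frac12\min_{[t_1,t_2]\times\T}u$. Together with Theorem~\ref{th:max}(iii) it shows that $u^\nu$ exists on $[t_1,t_2]$ for small $\nu$ and converges to $u$ in $C([t_1,t_2];H^1)\cap L_2((t_1,t_2);H^3)$. We may then let $\nu\to0$ and $t_1\to0$.

A solution which is constant at one time remains so. By continuity we may therefore assume that $u$ is smooth on $[t_1,t_2]\times\T$ and that no $u(t)$ is constant, and prove \eqref{eq:entropy} with initial time $t_1$.

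We put $\kappa=1/100$ and assume $\eps\le\kappa$. Four small parameters are chosen in the order $A,\delta,\beta,\eps$. The constants $c,C$ may depend on $k$ and, once it is fixed, on $A$. They do not depend on $\delta$ until the final step, and never on $\eps$ or $u$.

\subsection{The entropy as a coordinate}

At a fixed time we introduce the coordinate $z$ by $dz=u^{-k}dx$. Functions on $\T$ become periodic in $z$, and the period is the entropy $S=\int u^{-k}dx$. Integrals in $z$ without a domain are over one period. Put $f=\log u$ and $q=f_z\not\equiv0$. Then
\[
u_x=u^{1-k}q,\qquad u_{xx}=u^{1-2k}\bigl(q_z+(1-k)q^2\bigr),\qquad \tau=u^{2-3k}R,
\]
where
\begin{equation}\label{eq:R}
R=q_{zz}+(3-4k)qq_z+(1-k)(1-2k)q^3 .
\end{equation}
Let $V=j/u$ and
\begin{equation}\label{eq:U}
U=u^{-k}V=u^{3-4k}\mu(u^{2-3k}R)\,R .
\end{equation}
A dot denotes the derivative $\partial_t-kV\partial_x$. From $u_t+(uV)_x=0$ we obtain
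\begin{equation}\label{eq:evol}
(u^{-k})_t-k(u^{-k}V)_x=u^{-k}\sigma,\qquad\sigma:=k(k+1)Uq,\qquad \dot f=-U_z-(1+2k)Uq .
\end{equation}
Thus the line element $dz$ is stretched at the rate $\sigma$ along the flow of $-kV$, and $\frac{dS}{dt}=\int\sigma\,dz$.

\subsection{The choice of the length scale}

Fix an even function $\zeta\in C_c^\infty(-1,1)$ with $\int\zeta=1$ which is non-increasing on $[0,1)$ and positive on $[-\frac12,\frac12]$. Like every non-negative $C^2_c$-function it satisfies $(\zeta')^2\le C\zeta$. For $z\in\R$ and $r>0$ define
\[
g(z,r)=\int_\R\zeta q\,dy,\qquad e(z,r)=r\int_\R\zeta q^2\,dy,\qquad \omega(z,r)=e-g^2=r\int_\R\zeta\,(q-g/r)^2\,dy .
\]
Here and below $q=q(y)$, and $\zeta$ and its derivatives are evaluated at $s=(y-z)/r$. Differentiation gives
\begin{gather*}
r\omega_r=r\int(\zeta-s\zeta')(q-g/r)^2dy,\\
rg_r-g=-\int s\zeta'(q-g/r)\,dy,\qquad rg_z=-\int\zeta'(q-g/r)\,dy .
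\end{gather*}
By the inequalities of Poincar\'e and H\"older,
\begin{equation}\label{eq:window}
\omega\le r\omega_r,\qquad r\omega_r+g^4\le Cr^3\int_{z-r}^{z+r}(q_y^2+q^4)\,dy,\qquad |rg_r-g|+|rg_z|\le C\sqrt\omega .
\end{equation}
Next we set
\[
G(z,r)=\omega+Ag^2-A\Gamma(g),\qquad\Gamma(g)=\frac{2\delta^2g^2}{\delta^2+g^2}.
\]
Note that $0\le\Gamma\le2\delta^2$, $|\Gamma'|\le4|g|$ and $4g^2-8\delta^{-2}g^4\le g\Gamma'\le\delta^2$. We have $rG_r=r\omega_r+A(2g-\Gamma')rg_r$. For small $A$ it follows from \eqref{eq:window} and Young's inequality that
\begin{equation}\label{eq:Gr}
\tfrac12\omega+\tfrac32Ag^2-Ag\Gamma'\le rG_r\le\tfrac32r\omega_r-\tfrac32Ag^2+8A\delta^{-2}g^4 .
\end{equation}

Choose $\eta>0$ such that $\eta|q|\le\delta$ for all times in $[t_1,t_2]$. With $\Psi(s)=\frac12(|s|-\kappa)_+^2$ we define the correction to the entropy by
\begin{equation}\label{eq:B}
B=\min J(\Lambda),\qquad J(\Lambda)=\int\bigl[G(z,\Lambda(z))+\Psi(\Lambda_z)\bigr]dz .
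\end{equation}
The minimum is taken over all $S$-periodic $H^1$-functions $\Lambda\ge\eta$. It is attained by the direct method, because $G\ge Ae-2A\delta^2$ and $e\to\infty$ uniformly as $r\to\infty$. Comparing with $\Lambda\equiv\eta$, we see that
\begin{equation}\label{eq:Bbound}
|B|\le\delta^2S .
\end{equation}
From now on $\Lambda$ is a minimiser and $P=\Psi'(\Lambda_z)$. Functions of $(z,r)$ are evaluated at $r=\Lambda(z)$. Minimality gives
\begin{equation}\label{eq:EL}
\int\bigl(G_r\psi+P\psi_z\bigr)dz\ge0\quad\text{for all periodic Lipschitz functions }\psi\ge0,
\end{equation}
and $P_z=G_r$ on the open set $\{\Lambda>\eta\}$. We write $I(z)=[z-3\Lambda(z),z+3\Lambda(z)]$.

\begin{lemma}\label{lem:scale}
If $A$ and $\delta$ are small, then
\[
|P|\le\delta^2,\qquad|\Lambda_z|\le2\kappa,\qquad\Lambda(z)\int_{I(z)}q^2\,dy\le C\delta^2 .
\]
\end{lemma}

\begin{proof}
Almost everywhere on $\{\Lambda=\eta\}$ we have $P=0$, and on $\{\Lambda>\eta\}$ the function $P$ is $C^1$. Suppose that $\Lambda(z_0)>\eta$ and $P(z_0)>0$. As long as $P>0$ we have $\Lambda_z=\kappa+P$, so $\Lambda$ increases. By periodicity there is a first zero $z_1>z_0$ of $P$. On $(z_0,z_1)$ we obtain from \eqref{eq:window}
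\[
\Lambda\frac{d}{dz}\Gamma(g)=\Gamma'(g)\,(rg_z+\Lambda_z\,rg_r)\ge\Lambda_z\bigl(g\Gamma'-C|g|\sqrt\omega\bigr).
\]
We insert this into the lower bound in \eqref{eq:Gr}. For small $A$ the result is
\[
\Lambda P_z\ge\tfrac12\omega+\tfrac32Ag^2-CA|g|\sqrt\omega-\frac{A\Lambda}{\Lambda_z}\frac{d}{dz}\Gamma(g)\ge-\frac{A\Lambda}{\kappa+P}\frac{d}{dz}\Gamma(g).
\]
Hence $\kappa P+\frac12P^2+A\Gamma(g)$ is non-decreasing on $[z_0,z_1]$, and $\kappa P(z_0)\le2A\delta^2$. The case $P(z_0)<0$ is symmetric. We now fix $A\le\kappa/2$. The first two assertions follow if $\delta^2\le\kappa$.

Let $r=\Lambda(z)$ and $I'=[z-4r,z+4r]$. On $I'$ we have $0.9r\le\Lambda\le1.1r$. If $\Lambda=\eta$ somewhere in $I'$, the last assertion follows from $\eta|q|\le\delta$. Otherwise we integrate $P_z=G_r$ over $I'$. By \eqref{eq:Gr} and the bound on $P$ we get $\int_{I'}e/\Lambda\le C\delta^2$. By Fubini's theorem the left-hand side is at least $cr\int_{I(z)}q^2$.
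\end{proof}

Let $d(y,z)=|\int_z^y\Lambda^{-1}|$. Lemma~\ref{lem:scale} implies
\begin{equation}\label{eq:slow}
|\log\Lambda(y)-\log\Lambda(z)|\le2\kappa\,d(y,z),\qquad|f(y)-f(z)|\le C\delta\bigl(1+d(y,z)\bigr).
\end{equation}
Suppose that a positive periodic weight $X$ varies by a bounded factor on each $I(z)$. Then Fubini's theorem gives, for periodic $F\ge0$,
\begin{equation}\label{eq:fubini}
c\int XF\,dz\le\int\frac X\Lambda\int_\R\zeta F\,dy\,dz,\qquad\int\frac X\Lambda\int_{I(z)}F\,dy\,dz\le C\int XF\,dz .
\end{equation}

\subsection{A slowly varying Newtonian mobility}

We freeze $\mu$ at a local average of the stress. Define
\[
\bar R(z)^2=\int_\R e^{-2d(y,z)}\bigl(R^2+\Lambda^{-4}q^2\bigr)(y)\,\frac{dy}{\Lambda(y)},\qquad W=u^{3-4k}\mu(u^{2-3k}\bar R).
\]
Then $\bar R>0$ and $|\bar R_z|\le\bar R/\Lambda$. Therefore
\begin{equation}\label{eq:Wz}
W_z=\bigl((3-4k)q+\vartheta\bigr)W,\qquad|\vartheta|\le\eps\bigl(3|q|+\Lambda^{-1}\bigr).
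\end{equation}
Using \eqref{eq:mu} and \eqref{eq:slow}, we see that for small $\delta$
\begin{equation}\label{eq:Wslow}
(W\Lambda^3)(y)\le Ce^{d(y,z)}(W\Lambda^3)(z).
\end{equation}
In particular, \eqref{eq:fubini} applies when $X$ is a power of $\Lambda$, or $W$ times such a power. We shall compare the non-negative quantities
\begin{gather*}
\Ncal=\int W(q_z^2+q^4)\,dz,\qquad\Hcal=\int W\Lambda^{-2}q^2\,dz,\\
\Dcal=\int\Lambda^2UR\,dz,\qquad\Kcal=\int W\Lambda^2\bar R^2\,dz .
\end{gather*}
The terms of lower order are collected in
\[
Y_1=\Lambda^{-1}|q_z|+\Lambda^{-2}|q|+\Lambda^{-3}\int_{I(z)}|q|\,dy,\qquad Y_2=\Lambda^{-1}q^2+|qq_z|+|q|^3 .
\]

\begin{lemma}\label{lem:compare}
If $\delta$ is small, then
\begin{itemize}
\item[(i)] $Y_1\le C\bar R$ and $Y_2\le C\delta\bar R$;
\item[(ii)] $\Kcal\le C(\Dcal+\Hcal)$;
\item[(iii)] $\Hcal\le C\delta^{-2}\Ncal$.
\end{itemize}
\end{lemma}

\begin{proof}
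(i) Fix $z$, let $r=\Lambda(z)$ and put $v(s)=rq(z+rs)$ for $s\in(-3,3)$. By Lemma~\ref{lem:scale} we have $\|v\|_2\le C\delta$. The Gagliardo--Nirenberg inequalities
\[
\|v\|_\infty\le C\|v\|_2^{3/4}\|v\|_{H^2}^{1/4},\qquad\|v'\|_\infty\le C\|v\|_2^{1/4}\|v\|_{H^2}^{3/4}
\]
show that $v^2+|vv'|+|v|^3\le C\delta\|v\|_{H^2}$. By \eqref{eq:R} and the definition of $\bar R$,
\[
\|v\|_{H^2}\le C\bigl(\|v''\|_2+\|v\|_2\bigr)\le Cr^3\bar R(z)+C\delta\|v\|_{H^2}.
\]
Thus $\|v\|_{H^2}\le Cr^3\bar R(z)$, and both bounds follow.

(ii) Fubini's theorem and \eqref{eq:Wslow} give $\Kcal\le C\int W\Lambda^2R^2\,dz+C\Hcal$. Let $\theta\in(0,1)$. Where $|R|\ge\theta\bar R$, we have $WR^2\le\theta^{-1}UR$ by \eqref{eq:mu} and \eqref{eq:U}. Hence $\Kcal\le C(\theta^2\Kcal+\theta^{-1}\Dcal+\Hcal)$, and we choose $\theta$ small.

(iii) We take $\psi=W\Lambda^{-3}$ in \eqref{eq:EL}. Since $P\Lambda_z\ge\kappa|P|$ and $\eps\le\kappa$, we infer from \eqref{eq:Wz} that
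\[
P\psi_z\le W\Lambda^{-4}|P|\bigl(6\Lambda|q|-2\kappa\bigr)\le C\delta^2W\Lambda^{-2}q^2 .
\]
The upper bound in \eqref{eq:Gr} now gives
\[
\int W\Lambda^{-4}g^2\,dz\le C\delta^{-2}\int W\Lambda^{-4}\bigl(r\omega_r+g^4\bigr)dz+C\delta^2\Hcal .
\]
By \eqref{eq:window} and \eqref{eq:fubini} the integral on the right is at most $C\Ncal$, and so is $\int W\Lambda^{-4}\omega\,dz$. Using \eqref{eq:fubini} once more,
\[
\Hcal\le C\int W\Lambda^{-4}(\omega+g^2)\,dz\le C\delta^{-2}\Ncal+C\delta^2\Hcal .
\]
For small $\delta$ the last term is absorbed.
\end{proof}

\subsection{The time derivatives}

\begin{lemma}\label{lem:S}
We have $\dfrac{dS}{dt}\le-c\,\Ncal+C\eps(\Dcal+\Hcal+\Ncal)$.
\end{lemma}

\begin{proof}
Write $|R|=\lambda\bar R$ and use \eqref{eq:mu}. If $\lambda\le1$, then $|U-WR|\le(1-\lambda^\eps)\lambda W\bar R\le\eps W\bar R$. If $\lambda\ge1$, then $|U-WR|\le(1-\lambda^{-\eps})|U|\le\eps UR/\bar R$. Since $|q|\le C\Lambda^2\bar R$ by Lemma~\ref{lem:compare},
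\[
\int|U-WR||q|\,dz\le C\eps(\Kcal+\Dcal)\le C\eps(\Dcal+\Hcal).
\]

The remaining term is the Newtonian one of \cite{BBDK,BBD,BP}, with a weight. By \eqref{eq:R} and \eqref{eq:Wz},
\begin{gather*}
\int WRq\,dz=-\int W\bigl(q_z^2-(1-k)(1-2k)q^4+\vartheta qq_z\bigr)dz,\\
0=\int(Wq^3)_z\,dz=\int W\bigl(3q^2q_z+(3-4k)q^4+\vartheta q^3\bigr)dz .
\end{gather*}
We subtract $\frac29(3-4k)$ times the second identity from the first and obtain
\[
\int WRq\,dz\le-\int W\Bigl[\bigl(q_z+\tfrac{3-4k}3q^2\bigr)^2+\tfrac{k(3-2k)}9q^4\Bigr]dz+C\int W|\vartheta||q|\bigl(|q_z|+q^2\bigr)dz .
\]
The first term is at most $-c\Ncal$ because $0<k<3/2$. The second is at most $C\eps(\Ncal+\Hcal)$ by \eqref{eq:Wz}. It remains to recall that $\frac{dS}{dt}=k(k+1)\int Uq\,dz$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $\delta$ be small. Then $B$ is Lipschitz continuous on $[t_1,t_2]$, and wherever it is differentiable,
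\[
\frac{dB}{dt}\le-c\,\Dcal+C(\Hcal+\Ncal).
\]
\end{lemma}

\begin{proof}
Fix a time $t_0$ and a minimiser $\Lambda$ at that time. We label the trajectories of the velocity field $-kV$ by their coordinate $z$ at time $t_0$. Let $Z(t,z)$ be the entropy coordinate of the trajectory $z$ at time $t$. By \eqref{eq:evol} we have $Z_z=1$ and $\dot Z_z=\sigma$ at $t=t_0$.

The function which takes the value $\Lambda(z)$ at the point $Z(t,z)$ is admissible in \eqref{eq:B} at time $t$. Hence
\[
B(t)\le J(t):=\int\bigl[G+\Psi(\Lambda_z/Z_z)\bigr]Z_z\,dz,
\]
with equality at $t=t_0$. Here $G$ is formed, with $r=\Lambda(z)$, from
\[
g=\int_\R\zeta\Bigl(\frac{Z(t,y)-Z(t,z)}r\Bigr)f_y\,dy,\qquad e=r\int_\R\zeta\Bigl(\frac{Z(t,y)-Z(t,z)}r\Bigr)\frac{f_y^2}{Z_y}\,dy .
\]
The integral of $q^2$ over a period is bounded below on $[t_1,t_2]$. By Lemma~\ref{lem:scale} the minimisers are therefore bounded and Lipschitz continuous, uniformly in $t_0$. So the functions $J$ are uniformly Lipschitz continuous, and the same follows for $B$. If $B$ is differentiable at $t_0$, then $B'(t_0)\le J'(t_0)$.

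We estimate $J'(t_0)$. Put $\Sigma=\int_z^y\sigma$ and $I_0=[z-r,z+r]$. By \eqref{eq:evol} and integration by parts,
\begin{align*}
\dot g&=\int\bigl[-r^{-2}\zeta''U+(1+2k)r^{-1}\zeta'Uq+r^{-1}\zeta'\Sigma q\bigr]dy,\\
\dot e&=r\int\bigl[-2(\zeta q)_{yy}U+2(1+2k)(\zeta q)_yUq-\zeta\sigma q^2+r^{-1}\zeta'\Sigma q^2\bigr]dy .
\end{align*}
On $I_0$ we have $|\Sigma|\le C\int_{I_0}|Uq|$. Lemma~\ref{lem:scale} bounds $\int_{I_0}|q|$ and $r\int_{I_0}q^2$ by a constant. Moreover, $|g|\le C\int_{I_0}|q|$ and $I_0\subset I(y)$ for $y\in I_0$. We eliminate $q_{yy}$ by \eqref{eq:R} and use $\dot G\le\dot e+C|g||\dot g|$. With $Y=Y_1+Y_2$ this gives
\[
\dot G\le-2r\int\zeta\,UR\,dy+Cr\int_{I_0}|U|Y\,dy .
\]
The other contribution to $J'(t_0)$ is $\int(G+\Psi-\Lambda_zP)\sigma\,dz$. By Lemma~\ref{lem:scale} it is at most $C\int|Uq|\,dz$. Since $UR\ge0$, we conclude from \eqref{eq:fubini} that
\[
J'(t_0)\le-c\,\Dcal+C\int\Lambda^2|U|Y\,dz .
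\]

Let $\theta\in(0,1)$. Where $|R|\ge Y/\theta$, we have $|U|Y\le\theta UR$. Elsewhere $|R|\le C\bar R/\theta$ by Lemma~\ref{lem:compare}(i), so that $|U|Y\le C\theta^{-2}WY^2$ by \eqref{eq:mu}. Finally, \eqref{eq:fubini} and Lemma~\ref{lem:compare} yield
\[
\int W\Lambda^2Y^2\,dz\le C(\Hcal+\Ncal)+C\delta^2\Kcal\le C(\Hcal+\Ncal)+C\delta^2\Dcal .
\]
Choosing first $\theta$ and then $\delta$ small proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:entropy}]
Fix $\delta$ so that the preceding lemmas hold. Then $\Hcal\le C\Ncal$. For $\beta\in(0,1/3]$, Lemmas~\ref{lem:S} and \ref{lem:B} give
\[
\frac{d}{dt}(S+\beta B)\le-(c-C\beta-C\eps)\Ncal-(c\beta-C\eps)\Dcal
\]
at almost every time. Choose first $\beta$ and then $\eps$ so small that the right-hand side is at most $-\frac c2\Ncal$. By \eqref{eq:Bbound} we have $\frac23S\le S+\beta B\le\frac43S$. Since $W\ge au^{3-4k}$,
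\[
\Ncal\ge ca\int\bigl(u^{1-k}u_{xx}^2+u^{-1-k}u_x^4\bigr)dx .
\]
Integration in time yields \eqref{eq:entropy}.
\end{proof}

\begin{corollary}\label{cor:slope}
Let $k\in(1,3/2)$ and $1<\alpha\le\alpha_0(k)$, and suppose that $\bar T<\infty$. Then $\min u(t)\to0$ and, for every $\gamma\in(1/k,1]$,
\[
\sup_{x\ne y}\frac{|u(t,x)-u(t,y)|}{|x-y|^\gamma}\ge c\,\bigl(\min u(t)\bigr)^{1-k\gamma}\longrightarrow\infty\qquad\text{as }t\nearrow\bar T,
\]
where $c>0$ depends on $u_0$. Moreover, the zero set of $u(\bar T)$ has upper Minkowski dimension at most $1-k/2$.
\end{corollary}

\begin{proof}
Let $m=\min u(t)$, which tends to zero by Theorem~\ref{th:max}, and let $K$ be the supremum in the statement. Then $u(t)\le2m$ on an interval of length $\min\{l,(m/K)^{1/\gamma}\}$. By \eqref{eq:entropy} this length is at most $Cm^k$. For small $m$ it follows that $K\ge cm^{1-k\gamma}$.

By Fatou's lemma $u(\bar T)^{-k}$ is integrable. By \eqref{eq:holder} we have $u(\bar T)\le C\rho^{1/2}$ on the $\rho$-neighbourhood of the zero set. This neighbourhood therefore has measure at most $C\rho^{k/2}$.
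\end{proof}

\section{Global existence for large relative oscillations}\label{sec:global}

We use the following result of \cite[Thm.~2.3, Rem.~2.4 and Thm.~3.2]{HJ}. For $n=3$ and each positive $v_0\in H^1(\T)$, equation \eqref{eq:newton} has a solution $v\in C([0,\infty);H^1(\T))\cap C^\infty((0,\infty)\times\T)$ with $v(0)=v_0$ and $\inf v>0$. By the energy identity, $v$ is a positive solution in our sense and $E(v(t))\to0$.

\begin{theorem}\label{th:global}
Let $M>0$ and consider positive initial values $u_0\in H^1(\Omega)$ with
\[
\sqrt l\,\|\partial_xu_0\|_{L_2(\Omega)}\le M\min u_0 .
\]
\begin{itemize}
\item[(i)] There is $\alpha_1(M)>1$ such that $\bar T=\infty$ for $1<\alpha\le\alpha_1(M)$ and all $a,b,l>0$.
\item[(ii)] For every $\alpha>1$ there is $\delta_1(M,\alpha)>0$ such that $\bar T=\infty$ if $b\,(\min u_0)^2\le\delta_1l^3$.
\end{itemize}
In both cases $u(t)\to\bar u$ in $H^1(\Omega)$ at an exponential rate.
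\end{theorem}

\begin{proof}
Rescaling $x$, $u$ and $t$, we may assume that $l=1$, $\min u_0=1$ and $\mu(1)=1$. This replaces $b$ by $b(\min u_0)^2/l^3$. If (i) or (ii) fails, there are solutions $u_n$ with finite lifetimes for laws $\phi_n$ such that either $\alpha_n\to1$, or $\alpha$ is fixed and $b_n\to0$. In both cases $\phi_n(s)\to s$ locally uniformly; in the first case this follows from \eqref{eq:mu}. The initial values are bounded in $H^1$, so a subsequence converges uniformly to a positive function $v_0\in H^1$.

Let $v$ be the Newtonian solution emanating from $v_0$, and put $m=\frac12\inf v$. Choose $T$ such that $2E(v(T/2))<\bar v^2$. Let $T_n\le T$ be maximal such that $u_n\ge m$ on $[0,T_n]$. By Theorem~\ref{th:max}(iii) it is smaller than the lifetime of $u_n$. We continue $u_n$ beyond $T_n$ as a function constant in time. By \eqref{eq:holder} we may assume that $T_n\to T_*>0$ and that $u_n\to w$ uniformly on $[0,T]\times\T$.

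The energy identity bounds $\int_0^{T_n}\int\tau_n\phi_n(\tau_n)$. For $|s|\ge\lambda\ge1$ we have
\[
s^2\le s\phi_n(s),\qquad|\phi_n(s)-s|\le s\phi_n(s)/\lambda .
\]
Hence, on $(0,T_n)\times\T$, the functions $\tau_n$ are bounded in $L_2$ and $\phi_n(\tau_n)-\tau_n\to0$ in $L_1$. It follows that $w$ belongs to $L_2((0,T_*);H^3)$ and solves \eqref{eq:newton} with $n=3$ on $(0,T_*)$. In particular $w_t\in L_2((0,T_*);H^{-1})$, so $w$ is continuous with values in $H^1$. Lemma~\ref{lem:stab} with $\eps=0$ gives $w=v$ on $[0,T_*]$. Thus $\min u_n(T_n)\to\min v(T_*)\ge2m$, which forces $T_n=T$ for large $n$.

By interpolation, $u_n\to v$ in $L_2((0,T);H^1)$. For some large $n$ and some $t\in(T/2,T)$ we therefore have $2E(u_n(t))<\bar u_n^2$. By \eqref{eq:small} the solution $u_n$ is global, a contradiction. The convergence to $\bar u$ is Theorem~\ref{th:max}(iv).
\end{proof}

\end{document}
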